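\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\let\eps=\varepsilon
\let\theta=\vartheta
\let\rho=\varrho
\let\phi=\varphi
\let\sm=\smallsetminus
\newcommand{\cC}{\mathcal C}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ex}{ex}

\begin{document}
\title[Sparse removal lemmas for short tight cycles]{Removal lemmas for short tight cycles in hypergraphs with few complete tripartite subhypergraphs}
\author{Claude}
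\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a removal lemma for $3$-uniform hypergraphs with few copies of a complete tripartite hypergraph $K_{a,b,c}$, at the extremal scale $n^{3-1/(ab)}$. It applies to all tight cycles on at least six vertices minus an edge and, when $ab\ge3$, to all tight cycles on at least seven vertices. For $ab=2$ we show that six cannot be replaced by five. The case of $K_{1,2,2}$-free hypergraphs and the tight $7$-cycle minus an edge is due to Basu, Reiher, R\"odl, and Schacht.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Removal lemmas assert that a hypergraph with few copies of a fixed hypergraph is close to having none. The first such result is due to Ruzsa and Szemer\'edi~\cite{RS78}, and the general dense case was settled in~\cite{G07,NRS06,RS04}. We recall its partite form (see~\cite[Corollary~1.14]{Tao}). All hypergraphs are $3$-uniform unless stated otherwise. If the vertex classes of a hypergraph are indexed by the vertices of~$J$, then a copy of~$J$ is \emph{transversal} if each vertex lies in its own class.

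\begin{thm}[Dense removal lemma]\label{thm:dense}
For every hypergraph $J$ and every $\rho>0$ there is some $\delta=\delta_J(\rho)\in(0,1]$ with the following property. If a $v(J)$-partite hypergraph with classes of size~$n$ has at most $\delta n^{v(J)}$ transversal copies of~$J$, then all of them can be destroyed by deleting at most $\rho n^3$ hyperedges. \qed
\end{thm}

Theorem~\ref{thm:dense} says nothing about hypergraphs of density $p=o(1)$, and its rescaled version needs further hypotheses. Conlon, Fox, Sudakov, and Zhao~\cite{CFSZ21} discovered that a forbidden subgraph can serve as such a hypothesis: from a graph with $o(n^2)$ copies of~$C_4$ and $o(n^{5/2})$ copies of~$C_5$ one can eliminate all triangles and pentagons by deleting $o(n^{3/2})$ edges. For extensions to longer odd cycles, due to Pascadi and to Zhang, see~\cite{Zhang}.

The \emph{tight cycle} $\cC_k$ has the vertex set $\ZZ/k\ZZ$ and the $k$ hyperedges $e_i=\{i-1,i,i+1\}$. Omitting~$e_0$ gives the hypergraph~$\cC_k^-$. We write $K_{a,b,c}$ for the complete tripartite hypergraph with classes of sizes $a$, $b$, and~$c$. Recently, the following hypergraph counterpart of the pentagon removal lemma was obtained in~\cite{BRRS}.

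\begin{thm}[Basu, Reiher, R\"odl \& Schacht]\label{thm:BRRS}
Every $K_{1,2,2}$-free hypergraph with $n$ vertices and $o(n^4)$ copies of $\cC_7^-$ becomes $\cC_7^-$-free after the deletion of $o(n^{5/2})$ suitable hyperedges. \qed
\end{thm}

We extend this theorem with respect to both the forbidden hypergraph and the cycle. By a classical argument of Erd\H os~\cite{E64}, a $K_{a,b,c}$-free hypergraph has density $O(n^{-1/(ab)})$. This order is attained for $(a,b)=(1,2)$, and in general when $c$ is large in terms of $a$ and~$b$ (see~\cite{Mub02,MYZ,PZ}). Our main result is a removal lemma at this density.

\begin{thm}[Sparse removal lemma]\label{thm:main}
Let $a\ge1$ and $b,c\ge2$ be integers, and suppose that
\begin{enumerate}[label=\upshape(\roman*)]
\item $F=\cC_k^-$ with $k\ge6$, or
\item $F=\cC_k$ with $k\ge7$, and $ab\ge3$.
\end{enumerate}
For every $\mu>0$ there are $\gamma,\lambda>0$ such that the following is true for large~$n$ and $p=n^{-1/(ab)}$.

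If a hypergraph $H$ on $n$ vertices has at most $\gamma n^{a+b}$ copies of $K_{a,b,c}$ and at most $\lambda p^{e(F)}n^k$ copies of~$F$, then one can delete fewer than $\mu pn^3$ hyperedges so that there is no homomorphism from $F$ to the remaining hypergraph.

Moreover, for $k\ge7$ and $\mu\le\frac12$ one can take $\lambda=\mu^B\delta_F(\mu^B)$, where $B=B(a,b,c,k)$.
\end{thm}

Note that $n^{a+b}=p^{abc}n^{a+b+c}$ is the order of the number of copies of $K_{a,b,c}$ in a random hypergraph of density~$p$. The case $(a,b,c)=(1,2,2)$ and $F=\cC_7^-$ already strengthens Theorem~\ref{thm:BRRS}. It tolerates $o(n^3)$ copies of $K_{1,2,2}$, and it also eliminates $\cC_4^-$ and~$\cC_5^-$, which are homomorphic images of~$\cC_7^-$. Furthermore, up to polynomial changes $\lambda$ is the dense constant of $F$ itself, whereas the argument in~\cite{BRRS} feeds the constant of a $5$-uniform removal lemma into a hypergraph regularity lemma. Part~(ii) shows that the missing hyperedge can be restored as soon as $ab\ge3$. For instance, there is a removal lemma for $\cC_7$ in $K_{2,2,c}$-free hypergraphs and in hypergraphs with $K_{3,3}$-free links.

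For $(a,b)=(1,2)$ the range of $k$ in part~(i) is optimal.

\begin{thm}[Failure for $\cC_5^-$]\label{thm:five}
For infinitely many $n$ there is a hypergraph with $n$ vertices and $\Omega(n^{5/2})$ edge-disjoint copies of $\cC_5^-$ that has either prescribed one of the following properties.
\begin{enumerate}[label=\upshape(\alph*)]
\item It is $K_{1,2,3}$-free, and each hyperedge lies in exactly one copy of $\cC_5^-$.
\item It has $O(n^{17/6})$ copies of $K_{1,2,2}$ and $O(n^{17/6})$ copies of $\cC_5^-$.
\end{enumerate}
\end{thm}

When $p=n^{-1/2}$ the statement for $\cC_4^-$ is trivial, because $p^3n^4=pn^3$. So for $K_{1,2,c}$ with any $c\ge2$, and for any $k\ge4$, \emph{the removal statement of Theorem~\ref{thm:main} holds for $\cC_k^-$ if and only if $k\ne5$.}

The boundary case $k=6$ requires a separate argument, based on triangle removal in the links. Since $\cC_6^-$ maps homomorphically to a single hyperedge, the conclusion in this case is that $e(H)<\mu pn^3$. This leads to a Tur\'an problem that behaves like the $(6,3)$-problem from~\cite{RS78}.

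\begin{thm}\label{thm:turan}
We have $n^{5/2}e^{-O(\sqrt{\log n})}\le \ex\bigl(n,\{K_{1,2,2},\cC_6^-\}\bigr)=o(n^{5/2})$.
\end{thm}

We do not know whether Theorem~\ref{thm:main} holds for $\cC_7$ when $ab=2$, or for $\cC_5^-$ when $ab\ge3$. Nor do we decide the case of $\cC_5^-$ in hypergraphs that contain no copy of $K_{1,2,2}$ at all.

In \S\ref{sec:outline} we reduce Theorem~\ref{thm:main} to four propositions, which are then established in \S\S\ref{sec:crowded}--\ref{sec:regularity}. The constructions for Theorems~\ref{thm:five} and~\ref{thm:turan} appear in \S\ref{sec:constructions}.

\section{Outline of the proof}\label{sec:outline}

We approximate every link of $H$ separately by a bounded weighted graph, show that this hardly changes the number of copies of~$F$, and apply dense removal to the approximation. This is the transference scheme used in~\cite{CFZ15,CFSZ21}. The idea of controlling a hyperedge through only two of its three pairs is taken from~\cite{BRRS}.

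Fix $a\ge1$ and $b,c\ge2$. For $\gamma\in(0,1]$ we call a hypergraph $H=(V,E)$ on $n$ vertices \emph{$\gamma$-thin} if $n\ge1/\gamma$ and $H$ has at most $\gamma n^{a+b}$ copies of $K_{a,b,c}$. We always set $p=n^{-1/(ab)}$ and define $h\colon V^3\to\RR$ by $h(x,y,z)=1/p$ if $xyz\in E$ and $h(x,y,z)=0$ otherwise. Expectations, probabilities, inner products, and the norm $\|\cdot\|_2$ refer to the uniform measure on powers of~$V$. The \emph{density} of a hypergraph $J$ is
\[
 t(J)=\EE\prod_{ij\ell\in E(J)}h(v_i,v_j,v_\ell)\,.
\]
For a graph $P$, let $\Sigma P$ be the hypergraph obtained by adding two new vertices and joining each of them to all edges of~$P$.

A function $u\colon V^3\to\RR$ and a vertex $y$ give rise to an operator $u_y$ on $L^2(V)$, defined by $(u_y\psi)(x)=\EE_z\,u(x,y,z)\psi(z)$. We write $\|u\|$ for the largest of the operator norms of the~$u_y$.

\begin{dfn}[Simple sets]
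A set $G\subseteq V^3$ is \emph{$M$-simple} if for every $y\in V$ there is a partition of $V$ into at most $M$ classes such that $\{(x,z)\colon(x,y,z)\in G\}$ is a union of Cartesian products of two classes.
\end{dfn}

If $G$ is $M$-simple, then so is its complement $\overline G$, and every $u\colon V^3\to\RR$ satisfies
\begin{equation}\label{eq:simple}
 |\EE\,u\one_G|\le M^2\|u\|\,.
\end{equation}

The first proposition contains everything we need to know about thin hypergraphs.

\begin{prop}[Crowded sets]\label{prop:crowded}
There is a constant $K=K(a,b,c)\ge1$ for which the following hold.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $H$ is $1$-thin, then $t(K_{a',b',c'})\le K$ for all $a'\le a$, $b'\le b$, and $c'\le2$. If in addition $ab\ge3$, then $t(\Sigma P)\le K$ for every subgraph $P$ of the path with three edges.
\item For all $\sigma\in(0,\frac12]$ and $M$ there is some $\gamma>0$ such that, whenever $H$ is $\gamma$-thin and $D\subseteq V^3$ is $M$-simple with $\PP(D)\le\sigma$, we have $\EE\,h\one_D\le(4c\sigma)^{1/(2a)}$.
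\end{enumerate}
\end{prop}

We keep this constant $K$ throughout. In the next statement it is essential that $C$ does not depend on~$\eps$.

\begin{prop}[Sparse regularity lemma]\label{prop:regularity}
Let $\eta\in(0,1)$ and $C=C(\eta)=4cK(3/\eta)^{2a}$. For every $\eps>0$ there is some $\gamma>0$ such that every $\gamma$-thin hypergraph admits functions $f,g\colon V^3\to\RR$ with $\EE(h-f)\le\eta$ and
\begin{equation}\label{eq:model}
 0\le f\le h\,,\qquad 0\le g\le C\,,\qquad \|f-g\|\le\eps\,.
\end{equation}
\end{prop}

These functions are not symmetric, so we have to order the hyperedges that we wish to count.

\begin{dfn}[Centred hypergraphs]
A hypergraph $J$ is \emph{centred} if each hyperedge is given as an ordered triple $(i,j,\ell)$ whose \emph{outer pair} $\{i,\ell\}$ lies in no other hyperedge. For functions $u_e\colon V^3\to\RR$ indexed by $E(J)$ we put
\[
 \Lambda_J(u_e)=\EE\prod_{e=(i,j,\ell)\in E(J)}u_e(v_i,v_j,v_\ell)\,.
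\]
The part of this expectation contributed by tuples of distinct vertices is denoted by $\Lambda_J^*(u_e)$. If all the functions equal~$u$, we write $\Lambda_J(u)$ and $\Lambda_J^*(u)$.
\end{dfn}

For $k\ge7$ we centre $\cC_k$ by $e_i=(i-1,i,i+1)$. We do the same for $\cC_k^-$, with the two exceptions $e_1=(0,2,1)$ and $e_{k-1}=(k-1,k-2,0)$.

\begin{prop}[Sparse counting lemma]\label{prop:counting}
Let $F$ be as in Theorem~\ref{thm:main} with $k\ge7$, and let $H$ be $1$-thin. If $f$ and $g$ satisfy~\eqref{eq:model} for some $C\ge1\ge\eps$, then
\[
 |\Lambda_F^*(f)-\Lambda_F^*(g)|\le k^{k+1}(2C)^kK\eps\,.
\]
\end{prop}

By~\eqref{eq:simple}, a deletion can be transferred from $g$ to $f$ provided that the deleted set is simple. The last proposition arranges this at no cost in the constant~$\delta_J$.

\begin{prop}[Removal of simple sets]\label{prop:removal}
For every centred hypergraph $J$ and every $\rho>0$ there is some $M=M(J,\rho)$ with the following property. If sets $G_e\subseteq V^3$ satisfy $\Lambda_J(\one_{G_e})\le\delta_J(\rho)$, then there are $M$-simple sets $G'_e\subseteq V^3$ such that $\Lambda_J(\one_{G'_e})=0$ and $\PP(G_e\sm G'_e)\le3\rho$ for all $e\in E(J)$.
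\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Propositions~\ref{prop:crowded}, \ref{prop:regularity}, \ref{prop:counting}, and~\ref{prop:removal}]
We may suppose that $\mu\le\frac12$.

\smallskip\noindent\emph{First case: $k\ge7$.}
Set $\eta=\mu/5$, $C=C(\eta)$, and $d=\mu/(5k)$. Since $C$ is polynomial in $1/\mu$, there is some $B=B(a,b,c,k)$ such that
\[
 \rho:=\mu^B\le\min\Bigl\{\frac d{3C},\frac{d^k}{3\cdot k!}\Bigr\}\,.
\]
Let $\delta=\delta_F(\rho)$, $\lambda=\rho\delta$, and $M=M(F,\rho)$. Choose $\eps\in(0,1]$ with $M^2\eps\le d$ and $k^{k+1}(2C)^kK\eps\le d^k\delta/3$, and take $\gamma$ from Proposition~\ref{prop:regularity}.

Now let $H$ be as in the theorem, and let $f$ and $g$ be given by Proposition~\ref{prop:regularity}. We have $\Lambda_F^*(f)\le\Lambda_F^*(h)\le k!\lambda\le d^k\delta/3$. For large~$n$, Proposition~\ref{prop:counting} therefore yields
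\[
 \Lambda_F(g)\le\Lambda_F^*(g)+k^2C^k/n\le d^k\delta\,.
\]
Hence the set $G=\{g>d\}$ satisfies $\Lambda_F(\one_G)\le\delta$. Apply Proposition~\ref{prop:removal} with $G_e=G$ for all~$e$. By~\eqref{eq:simple}, the resulting sets satisfy
\begin{equation}\label{eq:loss}
 \EE\,f\one_{\overline{G'_e}}\le\EE\,g\one_{\overline{G'_e}}+M^2\eps\le d+3C\rho+M^2\eps\le3d\,.
\end{equation}
Delete every hyperedge of $H$ that has an ordering outside $\bigcap_eG'_e$. This affects at most $(\eta+3kd)pn^3<\mu pn^3$ hyperedges. A homomorphism from $F$ to what is left would contradict $\Lambda_F(\one_{G'_e})=0$.

\smallskip\noindent\emph{Second case: $F=\cC_6^-$.}
We shall prove $e(H)<\mu pn^3$. Let $J$ be the centred hypergraph with the three hyperedges $(w,y,z)$, $(w,y,z')$, and $(z,y,z')$, numbered in this order. Set
\[
 d=\eta=\frac\mu2\,,\qquad C=C(\eta)\,,\qquad \rho=\min\Bigl\{\frac{d^4}{3K},\frac d{3C}\Bigr\}\,,\qquad \delta=\delta_J(\rho)\,,\qquad\lambda=\frac{d^5\delta}{2\cdot6!}\,,
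\]
as well as $M=M(J,\rho)$ and $\eps=\min\{d\delta/4,d/M^2\}$. Again we obtain $\gamma$, and then $f$ and~$g$, from Proposition~\ref{prop:regularity}. The function
\[
 q(w,y,z)=\EE_x\,h(w,x,z)h(y,x,z)
\]
satisfies $\|q\|_2^2=t(K_{1,2,2})\le K$. Put $G_1=G_2=\{q>d^2\}$ and $G_3=\{g>d\}$. To estimate $\Lambda_J(\one_{G_e})$ we discard the terms with $w=y$, bound $\one_{G_3}$ by $g/d$, and replace $g$ by $f\le h$ for fixed $w$ and~$y$. This gives
\[
 \Lambda_J(\one_{G_e})\le\frac1n+\frac\eps d+\frac1{d^5}\,\EE\bigl[\one_{w\ne y}\,q(w,y,z)\,h(z,y,z')\,q(w,y,z')\bigr]\,.
\]
With $(v_0,v_2,v_3,v_4)=(w,z,y,z')$, the last expectation is $p^{-5}n^{-6}$ times the number of homomorphisms $i\mapsto v_i$ from $\cC_6^-$ to $H$ with $v_0\ne v_3$. Such a homomorphism is injective unless $v_1=v_4$, $v_2=v_5$, or $v_1=v_5$. Each of these identifications turns $\cC_6^-$ into a hypergraph with a spanning copy of $K_{1,2,2}$, and thus accounts for at most $Kp^4n^5$ homomorphisms. So the expectation is at most $6!\lambda+3K/(pn)$, and for large $n$ we obtain $\Lambda_J(\one_{G_e})\le\delta$. Let $G'_1,G'_2,G'_3$ be given by Proposition~\ref{prop:removal}.

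Write $\Delta(z,z')=\EE_w\,h(w,z,z')$ and consider the weight function
\[
 \pi(w,y,z,z')=\frac{f(z,y,z')\,h(w,z,z')}{\max\{\Delta(z,z'),d\}}\,.
\]
Its average is at least $\EE f-\EE\,\Delta\one_{\Delta<d}\ge\EE h-2d$, and its marginals satisfy
\[
 \EE_{z'}\pi\le q(w,y,z)/d\,,\qquad \EE_z\pi\le q(w,y,z')/d\,,\qquad \EE_w\pi\le f(z,y,z')\,.
\]
For $e=1,2$ the Cauchy--Schwarz inequality yields $\EE\,q\one_{\overline{G'_e}}\le d^2+\sqrt{3\rho K}\le2d^2$, and for $e=3$ the estimate~\eqref{eq:loss} holds as before. Since $\Lambda_J(\one_{G'_e})=0$, every quadruple has one of its three triples outside the corresponding set~$G'_e$. Consequently $\EE h-2d\le2d+2d+3d$, and $e(H)=\frac16pn^3\,\EE h\le\frac32dpn^3<\mu pn^3$.
\end{proof}

\section{Crowded sets}\label{sec:crowded}

For $\mathbf y\in V^a$ and $\mathbf x\in V^b$, let $\nu(\mathbf y,\mathbf x)$ be the number of vertices $z$ such that all triples $x_jy_iz$ are hyperedges. Because of $p^{ab}n=1$ we have
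\begin{equation}\label{eq:nu}
 \nu(\mathbf y,\mathbf x)=\EE_z\prod_{i\le a}\prod_{j\le b}h(x_j,y_i,z)\,.
\end{equation}
Let $I$ be the event that the $a+b$ entries of $(\mathbf y,\mathbf x)$ are distinct. For $\nu\ge c$ we have $\binom\nu c\ge(\nu/c)^2$. Hence every $\gamma$-thin hypergraph satisfies
\begin{equation}\label{eq:tail}
 \EE\,\nu^2\one_I\one_{\nu\ge c}\le A\gamma\,,\qquad\text{where }A=c^2(a+b+c)!\,.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:crowded}]
Put $T=t(K_{a,b,2})=\EE\nu^2$. Jensen's inequality, applied to one vertex class at a time, shows that
\begin{equation}\label{eq:jensen}
 t(K_{a',b',c'})\le T^{a'b'c'/(2ab)}
\end{equation}
for $a'\le a$, $b'\le b$, and $c'\le2$. The tuples with $x_1=x_2$ contribute $n^{2/b-1}t(K_{a,b-1,2})\le T^{1-1/b}$ to $\EE\nu^2$. Likewise, if $a\ge2$, then those with $y_1=y_2$ contribute at most $T^{1-1/a}$. Since $\nu$ vanishes when some $x_j$ equals some~$y_i$, we deduce from~\eqref{eq:tail} that
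\[
 T\le c^2+A+b^2T^{1-1/b}+a^2T^{1-1/a}\,.
\]
Thus $T\le K$ for some $K=K(a,b,c)\ge1$, and~\eqref{eq:jensen} gives the first assertion of~(a).

For the second one, observe that $t(\Sigma P)$ is the average over $v,v'\in V$ of the homomorphism density $t(P,m)$ of $P$ in the weighted graph $m(x,y)=h(v,x,y)h(v',x,y)$. Write $\deg(x)=\EE_y\,m(x,y)$. If $P$ is a path with one or two edges, then $\Sigma P$ is $K_{1,1,2}$ or $K_{1,2,2}$. Two disjoint edges have density $(\EE\deg)^2\le\EE\deg^2$, so this case reduces to the path with two edges. For the path $P$ with three edges we have the two bounds
\[
 t(P,m)=\EE\,\deg(x)m(x,y)\deg(y)\le\EE\deg^3
 \quad\text{and}\quad
 t(P,m)\le t(C_4,m)^{3/4}\,.
\]
The second holds because the operator norm of $m$ is at most $t(C_4,m)^{1/4}$. Averaging, we get $t(\Sigma P)\le\min\{t(K_{1,3,2}),t(K_{2,2,2})^{3/4}\}$. If $ab\ge3$, then $b\ge3$ or $a\ge2$, so this is at most~$K$.

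We turn to~(b). By~\eqref{eq:tail} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:tail2}
 \EE\,\nu\one_{\nu\ge c}\le A\gamma+(a+b)\sqrt{K/n}\le(\sigma M^{-a})^{b-1}\,,
\end{equation}
provided that $\gamma$ is small enough. For $\mathbf y\in V^a$, let $S$ range over the at most $M^a$ classes of the common refinement of the partitions that $D$ associates with $y_1,\dots,y_a$. The product $\prod_i\one_D(x,y_i,z)$ has the same value $\psi_S(z)\in\{0,1\}$ for all $x\in S$. Put
\[
 \phi_S(z)=\EE_x\,\one_S(x)\prod_{i\le a}h(x,y_i,z)\qquad\text{and}\qquad w_S=\frac{|S|}n+\sigma M^{-a}\,.
\]
The inequalities of Jensen and H\"older give
\[
 (\EE\,h\one_D)^a\le\EE_{\mathbf y,z}\sum_S\psi_S\phi_S
 \le\Bigl(\EE_{\mathbf y,z}\sum_Sw_S\psi_S\Bigr)^{1-1/b}\Bigl(\EE_{\mathbf y,z}\sum_Sw_S^{1-b}\phi_S^b\Bigr)^{1/b}.
\]
The first bracket is at most $\PP(D)+\sigma\le2\sigma$. By~\eqref{eq:nu},
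\[
 \EE_z\,\phi_S^b=\EE_{\mathbf x}\,\one_{S^b}\nu\le c\,(|S|/n)^b+\EE_{\mathbf x}\,\one_{S^b}\nu\one_{\nu\ge c}\,.
\]
As the sets $S^b$ are disjoint, \eqref{eq:tail2} bounds the second bracket by $c+1$. Since $b\ge2$, we conclude that $(\EE\,h\one_D)^a\le(2\sigma)^{1/2}(2c)^{1/2}$.
\end{proof}

\section{Sparse counting lemma}\label{sec:counting}

We exchange $f$ for $g$ on one hyperedge after another. For $\cC_k^-$ we follow~\cite{BRRS} in fixing $v_0$ and averaging over its two neighbours on the cycle. For $\cC_k$ we fix two consecutive vertices instead, and average over the vertex on either side of them. In both cases we are left with a tight path that carries a square-integrable weight at each end.

\begin{proof}[Proof of Proposition~\ref{prop:counting}]
In a uniformly random partition $V=V_0\cup\dots\cup V_{k-1}$, a tuple $(v_0,\dots,v_{k-1})$ lies in $V_0\times\dots\times V_{k-1}$ with probability $k^{-k}$ if its entries are distinct, and with probability $0$ otherwise. Given a partition, let $f_i$ and $g_i$ arise from $f$ and $g$ by restricting the three variables to the classes prescribed by~$e_i$, the value being zero elsewhere. It suffices to prove
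\[
 |\Lambda_F(f_i)-\Lambda_F(g_i)|\le k(2C)^kK\eps
\]
for every partition. We show that in a suitable order each of the $k$ exchanges costs at most $(2C)^kK\eps$. At any stage, let $u_i\in\{f_i,g_i\}$ be the function currently placed on~$e_i$. Note that $\|f_i-g_i\|\le\eps$ and $\|u_i\|\le2C$, and that $u_i$ is bounded pointwise by $h$ or by~$C$.

For $u\colon V^3\to\RR$ define an operator $T_u$ on $L^2(V^2)$ by
\[
 (T_u\psi)(x,y)=\EE_z\,u(x,y,z)\psi(y,z)\,.
\]
Since $\|T_u\psi\|_2^2=\EE_y\|u_y\psi(y,\cdot)\|_2^2$, its operator norm is at most $\|u\|$.

\smallskip\noindent\emph{First case: $F=\cC_k$ and $ab\ge3$.}
By rotational symmetry we may assume that the exchange takes place on~$e_5$. Suppressing the arguments of the~$u_i$, set
\[
 \phi(v_1,v_2,v_4,v_5)=\EE_{v_3}u_2u_3u_4\qquad\text{and}\qquad
 \psi(v_{k-2},v_{k-1},v_1,v_2)=\EE_{v_0}u_{k-1}u_0u_1\,.
\]
The links of the vertices $3$ and $0$ in $F$ are paths with three edges. Hence each of $\|\phi\|_2^2$ and $\|\psi\|_2^2$ is at most $C^6t(\Sigma P)$ for a subgraph $P$ of such a path, and so at most $C^6K$ by Proposition~\ref{prop:crowded}(a). The remaining hyperedges are $e_5,\dots,e_{k-2}$, and $e_5$ is indeed among them because $k\ge7$. We have
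\[
 \Lambda_F(u_i)=\EE_{v_1,v_2}\bigl\langle\phi(v_1,v_2,\cdot,\cdot),\,T_{u_5}\cdots T_{u_{k-2}}\psi(\cdot,\cdot,v_1,v_2)\bigr\rangle\,.
\]
Therefore the exchange costs at most $\eps(2C)^{k-7}\|\phi\|_2\|\psi\|_2\le(2C)^kK\eps$.

\smallskip\noindent\emph{Second case: $F=\cC_k^-$.}
This time we set
\[
 \phi(v_0,v_2,v_3)=\EE_{v_1}u_1u_2\qquad\text{and}\qquad
 \psi(v_{k-3},v_{k-2},v_0)=\EE_{v_{k-1}}u_{k-2}u_{k-1}\,.
\]
The bounds on $t(K_{1,2,2})$ and $t(K_{1,1,2})$ give $\|\phi\|_2^2,\|\psi\|_2^2\le C^4K$ at every stage. We begin with the hyperedges $e_3,\dots,e_{k-3}$. The identity
\[
 \Lambda_F(u_i)=\EE_{v_0}\bigl\langle\phi(v_0,\cdot,\cdot),\,T_{u_3}\cdots T_{u_{k-3}}\psi(\cdot,\cdot,v_0)\bigr\rangle
\]
shows that each of these exchanges costs at most $\eps(2C)^{k-6}C^4K$.

Next we treat $e_1=(0,2,1)$ and $e_2=(1,2,3)$. Fix $v_2$ and $v_4,\dots,v_{k-2}$. Then $g_3\cdots g_{k-3}$ becomes a function $\beta$ of $v_3$ with $0\le\beta\le C^{k-5}$. As $k-3\ge4$, the function $\psi$ now depends on $v_0$ only. Thus
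\[
 \Lambda_F(u_i)=\EE_{v_2,v_4,\dots,v_{k-2}}\bigl\langle\psi(v_{k-3},v_{k-2},\cdot),\,(u_1)_{v_2}(u_2)_{v_2}\beta\bigr\rangle\,,
\]
and either exchange costs at most $\eps\cdot2C\cdot C^{k-5}\|\psi\|_2\le(2C)^kK\eps$. Finally, $e_{k-2}$ and $e_{k-1}$ are handled in the same way, by fixing $v_2,\dots,v_{k-4}$ and $v_{k-2}$ and using $\phi$ in place of~$\psi$.
\end{proof}

\section{Removal of simple sets}\label{sec:removal}

For a centred hypergraph $J$ we take disjoint copies $V_i$ of $V$, one for each $i\in V(J)$, and view a set indexed by $e=(i,j,\ell)$ as a subset of $V_i\times V_j\times V_\ell$. We need the following special case of the removal lemma with bounded complexity from~\cite[Theorem~1.13]{Tao}.

\begin{thm}[Tao]\label{thm:tao}
For all $J$ and $\rho>0$ there is an integer $L$ with the following property. If $\Lambda_J(\one_{G_e})=0$, then there are sets $G_e^*$ with $\Lambda_J(\one_{G_e^*})=0$ and $\PP(G_e\sm G_e^*)\le\rho$, and there is an $L$-colouring of the pairs between distinct classes~$V_i$, such that the membership of a triple in $G_e^*$ depends only on the colours of its three pairs. \qed
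\end{thm}

To make these sets simple we have to eliminate the dependence on the colour of the outer pair.

\begin{proof}[Proof of Proposition~\ref{prop:removal}]
Applying first Theorem~\ref{thm:dense} and then Theorem~\ref{thm:tao}, we obtain an $L$-colouring and sets $G_e^*$ as above with $\PP(G_e\sm G_e^*)\le2\rho$.

Let $\xi\in(0,\rho/6)$ be sufficiently small in terms of $J$, $\rho$, and~$L$. By the multicolour version of Szemer\'edi's regularity lemma (see, e.g.,~\cite{KS96}), each $V_i$ can be split into at most $T=T(J,L,\xi)$ \emph{clusters} so that, for all $i\ne j$, all but at most $\xi|V|^2$ pairs of $V_i\times V_j$ join two clusters between which every colour is $\xi$-regular. Call a colour \emph{available} for a pair of vertices if it is $\xi$-regular and of density at least $\rho/(6L)$ between their clusters. A pair is \emph{good} if its own colour is available for it. In each $V_i\times V_j$ at most $\rho|V|^2/3$ pairs fail to be good.

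Let $G'_e$ consist of the triples $(x,y,z)$ such that $xy$ and $yz$ are good and their two colours, together with some colour available for $xz$, form a pattern accepted by~$G_e^*$. Every triple of $G_e^*$ with three good pairs lies in $G'_e$, whence $\PP(G_e\sm G'_e)\le3\rho$. For fixed~$y$, membership in $G'_e$ depends only on the clusters of $x$ and $z$ and on the colours of $xy$ and~$yz$. So $G'_e$ is $M$-simple for $M=(LT)^2$.

Assume that some tuple $(v_i)_{i\in V(J)}$ contributes to $\Lambda_J(\one_{G'_e})$. For each hyperedge $e=(i,j,\ell)$, assign to $ij$ and $j\ell$ the colours of $v_iv_j$ and $v_jv_\ell$, and assign to $i\ell$ a colour witnessing $(v_i,v_j,v_\ell)\in G'_e$. These assignments are consistent, because an outer pair lies in only one hyperedge. All assigned colours are available. By the graph counting lemma and the choice of~$\xi$, the clusters of the vertices $v_i$ therefore contain vertices $v'_i$ whose pairs have exactly the assigned colours. This contradicts $\Lambda_J(\one_{G_e^*})=0$.
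\end{proof}

\section{Proof of the sparse regularity lemma}\label{sec:regularity}

We use the weak regularity lemma from~\cite[Theorem~2.2]{CFSZ21}, which builds on work of Scott~\cite{Scott}.

\begin{thm}[Conlon, Fox, Sudakov \& Zhao]\label{thm:weak}
For every $\xi>0$ and every symmetric function $m\colon V^2\to[0,\infty)$ there is a partition of $V$ into at most $2^{32\EE m/\xi^2}$ classes with the following property. If $\bar m$ arises from $m$ by averaging over the products of two classes, then
\[
 \bigl|\EE\,(m-\bar m)\one_{\bar m\le1}\one_{X\times Z}\bigr|\le\xi
\]
for all $X,Z\subseteq V$. \qed
\end{thm}

Discarding a few vertices turns such a discrepancy bound into a spectral one. This idea appears in~\cite{ACHKRS} and rests on Grothendieck's theorem, which we quote in its factorisation form (see~\cite[\S2]{Pisier}), using that the real Grothendieck constant is less than~$2$.

\begin{thm}[Grothendieck]\label{thm:groth}
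Suppose that $u\colon V^2\to\RR$ satisfies $|\EE\,\phi(x)u(x,z)\psi(z)|\le\xi$ for all $\phi,\psi\colon V\to[-1,1]$. Then there are $\alpha,\beta\colon V\to[0,\infty)$ with $\EE\alpha=\EE\beta=1$ such that
\[
 |\EE\,\phi(x)u(x,z)\psi(z)|\le2\xi\,(\EE\,\alpha\phi^2)^{1/2}(\EE\,\beta\psi^2)^{1/2}
\]
for all $\phi,\psi\colon V\to\RR$. \qed
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:regularity}]
Put $\theta=\min\{\eps/2,\eta^2/(72K)\}$ and $\Delta(x,y)=\EE_z\,h(x,y,z)$. Proposition~\ref{prop:crowded}(a) gives $\EE h\le K$ and $\EE\Delta^2=t(K_{1,1,2})\le K$. We discard three sets of triples, each of which contributes at most $\eta/3$ to~$\EE h$.

First, let $Y=\{y\colon\EE_x\Delta(x,y)\le3K/\eta\}$. The triples $(x,y,z)$ with $y\notin Y$ contribute at most $\frac\eta{3K}\EE\Delta^2\le\eta/3$.

Second, for every $y\in Y$ apply Theorem~\ref{thm:weak} to $h(\cdot,y,\cdot)/C$ with $\xi=\theta^2/(4C)$. The number of classes is bounded by some $M$ that does not depend on $y$ or~$H$. Let $\bar h(\cdot,y,\cdot)$ be the corresponding average of $h(\cdot,y,\cdot)$. The set
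\[
 D=\{(x,y,z)\colon y\in Y\text{ and }\bar h(x,y,z)>C\}
\]
is $M$-simple, and $\PP(D)\le K/C$. For sufficiently small~$\gamma$, Proposition~\ref{prop:crowded}(b) yields $\EE\,h\one_D\le(4cK/C)^{1/(2a)}=\eta/3$.

Third, for $y\in Y$ consider the function $\bigl((h-\bar h)\one_{\overline D}\bigr)(\cdot,y,\cdot)$. Splitting test functions into their positive and negative parts, we see that it satisfies the hypothesis of Theorem~\ref{thm:groth} with $\xi=\theta^2$. Let $W_y$ be the set on which both of the resulting functions $\alpha$ and $\beta$ are at most~$1/\theta$. Then $\PP(V\sm W_y)\le2\theta$, and the restriction of our function to $W_y\times W_y$ has operator norm at most $2\theta\le\eps$. By the Cauchy--Schwarz inequality, the triples with $y\in Y$ and $\{x,z\}\not\subseteq W_y$ contribute at most $2\sqrt{2\theta K}\le\eta/3$.

Now let $f=h$ and $g=\bar h$ on the triples $(x,y,z)\notin D$ with $y\in Y$ and $x,z\in W_y$, and let $f=g=0$ elsewhere. These functions have the required properties.
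\end{proof}

\section{Constructions}\label{sec:constructions}

Our counterexamples are defined by quadratic equations in characteristic two. For graphs, algebraic counterexamples to sparse removal were found earlier by Timmons and Verstra\"ete~\cite{TV15}.

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Let $r$ be a power of~$16$, let $\omega\in\FF_4\sm\FF_2$, and put $\bar\omega=\omega+1$. Let $X$ be a finite $\FF_r$-vector space with a commutative bilinear multiplication, which need not be associative. Take five disjoint copies $V_0,\dots,V_4$ of $X^2$, and write the vertices of $V_i$ as $(x_i,y_i)$. We define hyperedges of four \emph{types}, one for each hyperedge of $\cC_5^-$, by the equations
\begin{align*}
 y_0+y_1+y_2&=x_0^2+x_0x_1+x_0x_2+\omega x_1x_2\,,\\
 y_1+\omega y_2+\bar\omega y_3&=\bar\omega x_1x_2+x_1x_3+x_2x_3\,,\\
 \bar\omega y_2+\omega y_3+y_4&=x_2x_3+x_2x_4+\bar\omega x_3x_4\,,\\
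 y_3+y_4+y_0&=\omega x_3x_4+x_0x_3+x_0x_4\,.
\end{align*}
The left sides add up to zero, and the right sides add up to $Q=\ell\ell'$, where
\[
 \ell=x_0+x_2+x_3\qquad\text{and}\qquad\ell'=x_0+x_1+x_4\,.
\]
In part~(a) we shall add some squares to the right sides, so that $Q$ becomes a different function of $(\ell,\ell')$. The next two paragraphs apply to both versions.

The only pair not covered by a hyperedge of $\cC_5^-$ is $\{1,4\}$. Identifying it creates three hyperedges on four vertices, a configuration that $\cC_5^-$ does not contain. So every endomorphism of $\cC_5^-$ is an automorphism, and each copy of $\cC_5^-$ in our hypergraph has one vertex in every class and one hyperedge of every type. Given a hyperedge, any prescribed values of $\ell$ and $\ell'$ determine the two missing~$x_i$. The four equations can then be solved for the two missing $y_i$ if and only if $Q=0$, and the solution is unique. Hence
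\begin{equation}\label{eq:zeros}
 \text{the copies of $\cC_5^-$ through a hyperedge correspond to the zeros $(\ell,\ell')$ of $Q$.}
\end{equation}

If $w$ and $v$ lie in two of the three classes of some type, then the vertices in the third class $V_j$ that complete them to a hyperedge form a set
\[
 \{(x,y)\colon y=\sigma x^2+\alpha x+\beta\}\,.
\]
Here $\sigma\in\FF_r$ depends only on the type and on~$j$, while $\alpha$ is a linear combination of the first coordinates of $w$ and $v$ with two nonzero coefficients from~$\FF_4$. Let $\sigma'$ and $\alpha'$ be the corresponding quantities for $w$ and another vertex~$v'$. If $\sigma=\sigma'$ and the two sets share two points, then their first coordinates $x\ne x'$ satisfy
\begin{equation}\label{eq:divisor}
 (\alpha+\alpha')(x+x')=0\,.
\end{equation}
Suppose that the two sets intersect. If $v$ and $v'$ are in the same class, then $\sigma=\sigma'$; moreover, their first coordinates differ, so $\alpha\ne\alpha'$. If they are in different classes, then the classes of $w$ and of the common points are indexed, in some order, by $\{1,2\}$, $\{2,3\}$, or $\{3,4\}$. In this case $\alpha+\alpha'$ is one of six fixed nonzero linear forms in $x_0,\dots,x_4$ over~$\FF_4$, evaluated at the first coordinates of $w$, $v$, and~$v'$. We also note that all links of $\cC_5^-$ are forests of maximum degree at most two.

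\smallskip\noindent\emph{Part (a).}
Let $X=\FF_r$ and choose $\tau\in\FF_r$ such that $T^2+T+\tau$ is irreducible. Add
\[
 (1+\tau)x_0^2+\tau x_1^2\,,\qquad x_2^2\,,\qquad x_3^2\,,\qquad\text{and}\qquad\tau x_4^2
\]
to the four right sides, respectively. Then $Q=\ell^2+\ell\ell'+\tau\ell'^2$ vanishes only at the origin. There are $5r^2$ vertices and $4r^5$ hyperedges, and by~\eqref{eq:zeros} every hyperedge lies in exactly one copy of~$\cC_5^-$.

Consider the common neighbours of two vertices $v\ne v'$ in the link of a vertex~$w$. If $v$ and $v'$ are in the same class, then these neighbours lie in at most two classes, and by~\eqref{eq:divisor} there is at most one in each. Otherwise they lie in a single class~$V_j$ with $j\ne0$. The square $x_j^2$ occurs in exactly one of the two relevant equations, so $\sigma\ne\sigma'$ and again there are at most two common neighbours. Thus the hypergraph is $K_{1,2,3}$-free.

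\smallskip\noindent\emph{Part (b).}
Since $3\mid r-1$, there is a non-cube $\kappa\in\FF_r$. Let $X=\FF_r^3$ with the multiplication
\[
 (s,t,u)(s',t',u')=(st'+ts',\ su'+us'+\kappa tt',\ tu'+ut'+ss')\,,
\]
and put $U=\{(0,0,u)\colon u\in\FF_r\}$. We claim that a product of two nonzero elements vanishes if and only if both lie in~$U$. Sufficiency is clear. Conversely, if the displayed product vanishes and $(s,t)\ne(0,0)$, then $(s',t')=\zeta(s,t)$ for some $\zeta\in\FF_r$, and
\[
 s(u'+\zeta u)+\kappa t^2\zeta=0=t(u'+\zeta u)+s^2\zeta\,.
\]
As $s^3+\kappa t^3\ne0$, this forces $\zeta=u'=0$. By commutativity, the claim follows.

Choose $\xi\in\FF_{16}^5$ at which none of $\ell$, $\ell'$, and the six forms above vanishes; this is possible because $8<16$. Take an $\FF_{16}$-linear map $\pi\colon X\to\FF_{16}$ with $\pi(U)=\FF_{16}$, and retain in $V_i$ only the vertices with $\pi(x_i)=\xi_i$. There remain $n=\Theta(r^6)$ vertices and $\Theta(r^{15})$ hyperedges, and our eight forms never vanish on the retained vertices.

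By~\eqref{eq:zeros}, every copy of $\cC_5^-$ now satisfies $\ell,\ell'\in U$, so there are $O(r^{17})$ copies. Fix $u,u'\in U$ with $\pi(u)=\ell(\xi)$ and $\pi(u')=\ell'(\xi)$. Every retained hyperedge lies in exactly one copy with $(\ell,\ell')=(u,u')$, and this copy uses retained vertices only. This gives $\Omega(r^{15})$ edge-disjoint copies.

Finally, let $vzv'z'$ be a $4$-cycle in the link of~$w$. As the links of $\cC_5^-$ are forests, two opposite vertices, say $z$ and~$z'$, lie in the same class. We have $\sigma=\sigma'$, because the only square in our equations is~$x_0^2$. Both factors in~\eqref{eq:divisor} are nonzero, so both lie in~$U$. Given the hyperedge $wvz$, this leaves $O(r)$ choices for each of $v'$ and~$z'$. Hence there are $O(r^{17})=O(n^{17/6})$ copies of $K_{1,2,2}$.
\end{proof}

The last construction combines Sidon sets with Behrend's use of spheres~\cite{Beh46}, in the spirit of the lower bounds in~\cite{CFSZ21}.

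\begin{proof}[Proof of Theorem~\ref{thm:turan}]
The upper bound follows from Theorem~\ref{thm:main}. For the lower bound put $d=\lceil\sqrt{\log n}\rceil$, $m=\lfloor(n/3)^{1/d}\rfloor$, and $N=m^d$, and take three disjoint copies of $R=\{0,\dots,m-1\}^d$ as vertex classes. Writing the elements of a largest Sidon subset of $\{0,\dots,N-1\}$ in base~$m$, we get a set $S\subseteq R$ of size $\Omega(\sqrt N)$ in which $s_1+s_2=s_3+s_4$ implies $s_1\in\{s_3,s_4\}$ (see~\cite{ET41}).

For $(x,y,z,s)\in R^3\times S$, the vector $x+y+z-s$ takes at most $(4m)^d$ values, and the Gram matrix of $(x,y,z)$ takes at most $(dm^2)^6$ values. So there are a translate $S'$ of $S$ and a matrix $\Gamma$ such that at least
\[
 \frac{N^3|S|}{(4m)^d(dm^2)^6}\ge n^{5/2}e^{-O(\sqrt{\log n})}
\]
triples $(x,y,z)$ have their sum in $S'$ and have Gram matrix~$\Gamma$. These triples are our hyperedges.

The four sums in a copy of $K_{1,2,2}$ would violate the Sidon property, so there is no such copy. Assume that $v_0,\dots,v_5$ form a copy of $\cC_6^-$. Then $v_i$ and $v_{i+3}$ lie in the same class, and hence are distinct vectors. The sums $s_i=v_{i-1}+v_i+v_{i+1}$ satisfy $s_1+s_4=s_2+s_5$ and $s_1\ne s_2$. Thus $s_1=s_5$, that is,
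\[
 v_1+v_2=v_4+v_5\,.
\]
Because the hyperedges $v_1v_2v_3$ and $v_2v_3v_4$ have the same Gram matrix, we have $v_1\cdot v_2=v_4\cdot v_2$. Taking the scalar product of the last display with $v_2$ therefore gives $v_5\cdot v_2=|v_2|^2$. Together with $|v_2|=|v_5|$ this yields $v_2=v_5$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACHKRS} N.~Alon, A.~Coja-Oghlan, H.~H\`an, M.~Kang, V.~R\"odl, and M.~Schacht, \emph{Quasi-randomness and algorithmic regularity for graphs with general degree distributions}, SIAM J. Comput. \textbf{39} (2010), 2336--2362.

\bibitem{BRRS} A.~Basu, Chr.~Reiher, V.~R\"odl, and M.~Schacht, \emph{Regularity method for hypergraphs with $4$-cycle-free links}, arXiv:2608.24740.

\bibitem{Beh46} F.~A.~Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

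\bibitem{CFSZ21} D.~Conlon, J.~Fox, B.~Sudakov, and Y.~Zhao, \emph{The regularity method for graphs with few $4$-cycles}, J. Lond. Math. Soc. (2) \textbf{104} (2021), 2376--2401.

\bibitem{CFZ15} D.~Conlon, J.~Fox, and Y.~Zhao, \emph{A relative Szemer\'edi theorem}, Geom. Funct. Anal. \textbf{25} (2015), 733--762.

\bibitem{E64} P.~Erd\H os, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem{ET41} P.~Erd\H os and P.~Tur\'an, \emph{On a problem of Sidon in additive number theory, and on some related problems}, J. London Math. Soc. \textbf{16} (1941), 212--215.

\bibitem{G07} W.~T.~Gowers, \emph{Hypergraph regularity and the multidimensional Szemer\'edi theorem}, Ann. of Math. (2) \textbf{166} (2007), 897--946.

\bibitem{KS96} J.~Koml\'os and M.~Simonovits, \emph{Szemer\'edi's regularity lemma and its applications in graph theory}, Combinatorics, Paul Erd\H os is eighty, Vol.~2, J\'anos Bolyai Math. Soc., Budapest, 1996, 295--352.

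\bibitem{MYZ} J.~Ma, X.~Yuan, and M.~Zhang, \emph{Some extremal results on complete degenerate hypergraphs}, J. Combin. Theory Ser. A \textbf{154} (2018), 598--609.

\bibitem{Mub02} D.~Mubayi, \emph{Some exact results and new asymptotics for hypergraph Tur\'an numbers}, Combin. Probab. Comput. \textbf{11} (2002), 299--309.

\bibitem{NRS06} B.~Nagle, V.~R\"odl, and M.~Schacht, \emph{The counting lemma for regular $k$-uniform hypergraphs}, Random Structures Algorithms \textbf{28} (2006), 113--179.

\bibitem{Pisier} G.~Pisier, \emph{Grothendieck's theorem, past and present}, Bull. Amer. Math. Soc. \textbf{49} (2012), 237--323.

\bibitem{PZ} C.~Pohoata and D.~Zakharov, \emph{Norm hypergraphs}, arXiv:2101.00715.

\bibitem{RS04} V.~R\"odl and J.~Skokan, \emph{Regularity lemma for $k$-uniform hypergraphs}, Random Structures Algorithms \textbf{25} (2004), 1--42.

\bibitem{RS78} I.~Z.~Ruzsa and E.~Szemer\'edi, \emph{Triple systems with no six points carrying three triangles}, Combinatorics (Keszthely, 1976), Vol.~II, North-Holland, Amsterdam, 1978, 939--945.

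\bibitem{Scott} A.~Scott, \emph{Szemer\'edi's regularity lemma for matrices and sparse graphs}, Combin. Probab. Comput. \textbf{20} (2011), 455--466.

\bibitem{Tao} T.~Tao, \emph{A variant of the hypergraph removal lemma}, J. Combin. Theory Ser. A \textbf{113} (2006), 1257--1280.

\bibitem{TV15} C.~Timmons and J.~Verstra\"ete, \emph{A counterexample to sparse removal}, European J. Combin. \textbf{44} (2015), 77--86.

\bibitem{Zhang} N.~Zhang, \emph{The sparse regularity method for graphs with few even-cycle homomorphisms}, arXiv:2610.35421.

\end{thebibliography}

\end{document}
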